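\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\NUH}{{\mathcal{NUH}}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic Zero-Dimensional Spectrum and Uniformity]{Generic Zero-Dimensional Spectrum and Uniformity for Schr\"odinger Operators Defined Over Totally Disconnected Systems}
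\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Schr\"odinger operators whose potentials are generated by a homeomorphism without periodic points of a totally disconnected compact space. For a generic continuous sampling function, we show that the spectrum has zero Hausdorff dimension, and we determine the optimal gauge. If the system is strictly ergodic, then generically the Schr\"odinger cocycles are also uniform at all energies. This removes the Boshernitzan condition from a theorem of Damanik and Lenz. Neither the absence of periodic points nor unique ergodicity can be dropped. It also follows that a generic bounded potential has spectrum of zero Lebesgue measure, which answers a question of Avila and Damanik.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact Hausdorff space $\Omega$, and let $C(\Omega)$ be the Banach space of real continuous functions on $\Omega$. A \emph{sampling function} $f \in C(\Omega)$ generates the operators
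$$
[H_{f,\omega}\psi](n) = \psi(n+1)+\psi(n-1)+f(T^n\omega)\psi(n), \qquad \omega\in\Omega,
$$
in $\ell^2(\Z)$. We write $\Sigma_f$ for the closure of $\bigcup_\omega \sigma(H_{f,\omega})$. With $A^v = \left(\begin{smallmatrix} v & -1 \\ 1 & 0\end{smallmatrix}\right)$, the \emph{Lyapunov exponent} with respect to an ergodic measure $\mu$ is
$$
L(f,E) = \inf_{n\ge1} \frac1n \int \log \big\| A^{E-f(T^{n-1}\omega)} \cdots A^{E-f(\omega)} \big\| \, d\mu(\omega).
$$
Let $\cZ_f$ be the set of real $E$ at which it vanishes.

When $T$ is minimal, every $H_{f,\omega}$ has spectrum $\Sigma_f$, and this set consists of the energies at which the cocycle $A^{E-f}$ is not uniformly hyperbolic \cite{J86}. It splits into $\cZ_f$ and the set $\NUH_f = \Sigma_f \setminus \cZ_f$ of non-uniformly hyperbolic energies. When $T$ is \emph{strictly ergodic}, that is, minimal and uniquely ergodic, $\NUH_f$ is empty exactly when $A^{E-f}$ is \emph{uniform} for all $E$, meaning that the normalized logarithms of the norms above converge uniformly in $\omega$ \cite{L02}.

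Damanik and Lenz \cite{DL22} proved that over an aperiodic subshift satisfying the Boshernitzan condition, a generic $f$ has $\Leb(\Sigma_f)=0$ and $\NUH_f=\emptyset$. They noted that their argument also covers simple Toeplitz subshifts. Over odometers, generic zero-measure spectrum is due to Avila \cite{A09}, whose method also produces spectra of zero Hausdorff dimension; see \cite{DF18}. All of these systems are strictly ergodic and have zero entropy. The denseness in \cite{DL22} comes from the fact that every locally constant sampling function has $\NUH_f=\emptyset$ \cite{DL06}. No such input is available in general: there are aperiodic minimal subshifts over which an aperiodic potential with finitely many values has spectrum of positive measure \cite{ADZ14}.

Our main result is that no quantitative hypothesis on the dynamics is needed. A \emph{gauge} is a continuous increasing function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$, and $\cH^h$ is the associated Hausdorff measure.

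\begin{theorem}\label{t.main}
Suppose that $\Omega$ is totally disconnected and $T$ has no periodic points.

{\rm (a)} If the gauge $h$ satisfies
\begin{equation}\label{e.gauge}
\lim_{t\downarrow0} h(t)\log(1/t)=0,
\end{equation}
then $\{f\in C(\Omega) : \cH^h(\Sigma_f)=0\}$ is a dense $G_\delta$-set. In particular, so are
$$
\{f : \Leb(\Sigma_f)=0\} \quad\text{and}\quad \{f : \dim_{\mathrm H}\Sigma_f=0\}.
$$

{\rm (b)} If $T$ is moreover strictly ergodic, then
$$
\{f\in C(\Omega) : \NUH_f=\emptyset\} = \{f \in C(\Omega) : \Sigma_f=\cZ_f\}
$$
is a dense $G_\delta$-set.
\end{theorem}

Standard facts show that the theorem is sharp in three respects.

\begin{prop}\label{p.sharp}
Let $\Omega$ be any compact Hausdorff space.

{\rm (a)} If $T$ has a periodic point, then $\Sigma_f$ contains an interval for every $f$.

{\rm (b)} If $h(t)=1/\log(1/t)$ for small $t$, then $\cH^h(\Sigma_f)>0$ for every $f$.

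{\rm (c)} If $T$ is minimal but not uniquely ergodic, then the $f$ for which $\Sigma_f=\cZ_f$ with respect to some ergodic measure lie in a proper closed subspace of $C(\Omega)$.
\end{prop}

We can therefore say exactly which subshifts satisfy the conclusions of \cite{DL22}.

\begin{coro}\label{c.subshift}
Over a subshift, zero-measure spectrum is generic if and only if there are no periodic points. Over a minimal subshift, $\Sigma_f=\cZ_f$ is generic if and only if the subshift is uniquely ergodic.
\end{coro}

Avila and Damanik \cite{AD26} recently showed that for a generic potential $V\in\ell^\infty(\Z,\R)$, the essential spectrum of the Schr\"odinger operator $H_V$ is a Cantor set. They asked whether it has zero Lebesgue measure. Since Theorem~\ref{t.main} does not require metrizability, it provides the answer.

\begin{coro}\label{c.bounded}
The set of $V\in\ell^\infty(\Z,\R)$ with $\dim_{\mathrm H}\sigma(H_V)=0$ is a dense $G_\delta$-set.
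\end{coro}

\begin{remark}
(a) Theorem~\ref{t.main} allows arbitrary entropy, and its first part needs neither minimality nor unique ergodicity.
\\[1mm]
(b) For a single $\mathrm{SL}(2,\R)$ cocycle over a minimal finite-dimensional base, the generic alternative between uniform hyperbolicity and uniformly subexponential growth is due to Avila and Bochi \cite{AB07}. The difficulty in Theorem~\ref{t.main}(b) is to treat all energies with one perturbation. Non-uniform cocycles do exist over all the systems considered there, by the solution of Walters' problem in \cite{AD25}.
\\[1mm]
(c) Fix any minimal translation of $\T^d$, and consider the uniform closure of the span of the indicator functions of half-open boxes. The Gelfand spectrum of this algebra is totally disconnected and factors onto $\T^d$. Hence a generic function in the algebra yields spectrum of zero Hausdorff dimension for all phases. Compare \cite{CDFG22}, where zero measure is obtained for suitable functions with finitely many values over almost every translation of $\T^2$.
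\\[1mm]
(d) We do not settle the question, posed in \cite{DL22,AD26}, of whether zero-measure spectrum is generic among \emph{continuous} functions on a torus.
\end{remark}

The proof moves eigenvalues to prescribed positions. After a first perturbation, the operator is conjugate to a direct sum of finitely many almost diagonal operators, and the diagonals of any two summands can be adjusted at will through the sampling function. We force the diagonal of one summand to take finitely many values, each recurring at large distances. This makes its spectrum exponentially thin. If the recurrence is regular, the resulting resonances also make the Lyapunov exponent small there. Meanwhile we keep the other summands non-resonant, so that they can be treated afterwards by much smaller perturbations.

KAM schemes with prescribed eigenvalues go back to Craig \cite{C83} and P\"oschel \cite{P83}, who worked at large coupling; see also \cite{DG11}. To start without large coupling, we use Minami's estimate \cite{M96} and a variant of Klopp's observation \cite{K11} that in one dimension the squares of two different eigenfunctions are rarely close.

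Section~\ref{s.2} collects the basic tools. The first perturbation is constructed in Section~\ref{s.3} and the iteration in Section~\ref{s.4}. Section~\ref{s.5} treats one summand, and Section~\ref{s.6} deduces the results stated above. An appendix contains a lemma on the growth of transfer matrices.

\section{Sparse Partitions and Covariant Matrices}\label{s.2}

In this section we fix our language and prove two elementary lemmas. Through Section~\ref{s.5}, $\Omega$ is totally disconnected and $T$ has no periodic points.

We suppress $\omega$ and identify a \emph{site} $a\in\Z$ with $T^a\omega$. Thus $f(a)$ means $f(T^a\omega)$, and $a\in B$ means $T^a\omega\in B$. Statements about sites are understood for all $\omega$. A clopen set is \emph{$N$-sparse} if distinct sites in it are more than $N$ apart. The following is a form of the familiar marker lemma.

\begin{lemma}\label{l.sparse}
For each $N\in\N$ there is a partition of $\Omega$ into at most $2N+1$ clopen $N$-sparse sets such that every site is within distance $N$ of the first set.
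\end{lemma}

\begin{proof}
By compactness, $\Omega$ is a finite disjoint union of clopen $N$-sparse sets. Go through these sets in order, and give each point the least positive integer not yet given to a site within distance $N$. The level sets of the resulting function form the required partition.
\end{proof}

The visits to the first set cut $\Z$ into intervals with between $N+1$ and $2N+1$ sites, which we call \emph{$N$-blocks}. We will often make a choice that depends only on the values of finitely many locally constant functions at boundedly many sites. Such a choice is made once for each of the finitely many configurations up to translation, so its outcome is again locally constant.

For $\gamma\ge0$, let $\cA_\gamma$ consist of the families of real matrices $K=(K_\omega)$ such that $K_\omega(a,b)=K_{T^a\omega}(0,b-a)$, all entries are continuous in $\omega$, and
$$
\|K\|_\gamma=\sum_{k\in\Z}e^{\gamma|k|}\sup_\omega|K_\omega(0,k)|<\infty .
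$$
This is a Banach algebra with isometric transposition $K\mapsto K^t$. It contains $H_f=(H_{f,\omega})$, and it contains $C(\Omega)$ as the diagonal matrices. The operator norm $\|K\|=\sup_\omega\|K_\omega\|$ is at most $\|K\|_\gamma$.

A \emph{pattern} is a symmetric set $\cS$ of pairs of distinct sites of the form $\{(a,a+k) : a\in S_k,\ k\neq0\}$ with clopen sets $S_k$. The associated projection $\Pi$ deletes the entries outside $\cS$. Both $\Pi$ and $1-\Pi$ have norm at most one on $\cA_\gamma$.

Next we remove non-resonant entries by a fixed point argument of a kind common in KAM theory; compare \cite{HY12}. Balls are always closed balls in $C(\Omega)$.

\begin{lemma}\label{l.remove}
There are absolute constants $c_0,C_0>0$ with the following property. Let $\Omega'$ be clopen, let $\cS$ be a pattern of pairs in $\Omega'$, and let $d_*\in C(\Omega)$ satisfy $|d_*(a)-d_*(b)|\ge\Delta>0$ on $\cS$. Let $F$ be a Lipschitz map from a ball to the symmetric elements of $\cA_\gamma$ commuting with $\chi_{\Omega'}$. Suppose that $K(g)=\chi_{\Omega'}(F(g)-d_*)$ obeys $\|K(g)\|_\gamma\le x\Delta$ on the ball, where $x\le c_0$. Then there are antisymmetric $X(g)=\Pi X(g)$ with $\|X(g)\|_\gamma\le2x$ such that
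$$
e^{-X}Fe^{X}=(1-\Pi)F+Q,
$$
where $\Pi Q=0$, $\|Q(g)\|_\gamma\le C_0x\|K(g)\|_\gamma$, and $\Lip Q\le C_0x\Lip F$.
\end{lemma}

\begin{proof}
For symmetric $Y=\Pi Y$, put $X(a,b)=Y(a,b)/(d_*(a)-d_*(b))$ on $\cS$ and $X(a,b)=0$ elsewhere. Then $X$ is antisymmetric, $[d_*,X]=Y$, and $\|X\|_\gamma\le\|Y\|_\gamma/\Delta$. Writing $DZ=[Z,X]$, we have
$$
e^{-X}Fe^X=F+Y+\mathcal R(Y,K),\qquad \mathcal R(Y,K)=\sum_{j\ge1}D^j\Big(\frac K{j!}+\frac Y{(j+1)!}\Big).
$$
On the set $\|Y\|_\gamma\le2x\Delta$, $\|K\|_\gamma\le x\Delta$, the map $\mathcal R$ has Lipschitz constant $O(x)$, and $\mathcal R(0,0)=0$. For small $c_0$, the map $Y\mapsto-\Pi(K+\mathcal R(Y,K))$ is therefore a contraction of $\{\|Y\|_\gamma\le2x\Delta\}$. Its fixed point is a $2$-Lipschitz function of $K$ that vanishes at $K=0$. Since $\Pi F=\Pi K$, the claim holds with $Q=(1-\Pi)\mathcal R(Y,K)$.
\end{proof}

\section{Denseness of Almost Diagonalizable Operators}\label{s.3}

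In this section we construct the starting point of the iteration. Fix $f\in C(\Omega)$ and $0<\varepsilon<1$, and put $M=\|f\|_\infty+5$. The constants $C>1>c>0$ depend only on $f$ and $\varepsilon$ and may change from line to line. The integer $\ell$ is sufficiently large depending on $f$ and $\varepsilon$. The restriction of $H_g$ to an interval $I\subset\Z$ is denoted by $H_{g,I}$ or $H_I$.

\begin{prop}\label{p.start}
There are $\tilde g\in C(\Omega)$ with $\|\tilde g-f\|_\infty\le\varepsilon$ and an orthogonal $U_0\in\cA_{1/\ell}$ with locally constant entries, whose $a$-th column $u_a$ is supported in $[a-5\ell,a+5\ell]$, such that $d_0=\diag(U_0^tH_{\tilde g}U_0)$ satisfies
\begin{align}
\|U_0^tH_{\tilde g}U_0-d_0\|_{1/\ell}&\le e^{-c\ell},\label{e.s1}\\
|d_0(a)-d_0(b)|&\ge\ell^{-64} &&\text{for } 0<|a-b|\le\ell^9,\label{e.s2}\\
\|u_a^2-u_b^2\|_{\ell^1}&\ge\ell^{-130} &&\text{for } 0<|a-b|\le10\ell.\label{e.s3}
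\end{align}
\end{prop}

We use Minami's estimate in the following form \cite{M96,CGK09}. If independent random variables with densities bounded by $\varrho$ are added to the diagonal of a real symmetric $n\times n$ matrix, then a given interval of length $t$ contains two or more eigenvalues, counted with multiplicity, with probability at most $(\pi\varrho tn)^2$.

\begin{proof}
\textit{Step 1: Growth at every energy.} Approximate $f$ within $\varepsilon/3$ by a locally constant function. Let $\beta\le\varepsilon/3$ be given by Lemma~\ref{l.growth} for the parameters $2M$ and $\varepsilon/3$. Choose a $\beta/2$-dense set $E_1,\dots,E_q$ in $[-M,M]$. In each $\ell$-block choose $q$ disjoint intervals of length $\lfloor(\ell-1)/q\rfloor$ that avoid its end sites. On the $i$-th of them, modify the potential as in Lemma~\ref{l.growth} at the energy $E_i$.

This gives a locally constant $g'$ with the following property. If $\|g-g'\|_\infty\le\beta/2$ and $|E|\le M$, then every $\ell$-block contains an interval, avoiding its end sites, across which the transfer matrix of $g$ at $E$ has norm at least $e^{c\ell}$.

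\smallskip

\textit{Step 2: Level spacing.} We find a locally constant $\tilde g$ within $\beta/2$ of $g'$ such that:
\begin{itemize}
\item[(S)] If $I,I'$ are disjoint intervals contained in an interval of $2\ell^9$ sites, with $I'$ possibly empty, then the eigenvalues of $H_{\tilde g,I}\oplus H_{\tilde g,I'}$ are simple and more than $\ell^{-63}$ apart.
\end{itemize}
Add to $g'$ independent variables, uniformly distributed in $[0,\beta/2]$, one at each site. For two consecutive $2\ell^9$-blocks, consider the bad event that the spacing fails for some $I,I'$ in their union. There are $O(\ell^{36})$ choices of $I,I'$. Covering $[-M,M]$ by overlapping intervals of length $2\ell^{-63}$, we see from Minami's estimate that the bad event has probability at most $C\ell^{36}\ell^{18}\ell^{-63}<1/9$.

Sort the blocks into finitely many classes according to the position of their first site in a $(4\ell^9+1)$-sparse partition. Adjacent blocks lie in different classes. We fix the variables class by class. Each block is involved in two bad events. By Markov's inequality, its variables can be fixed so that the probabilities of both events, conditioned on all choices made so far, grow by a factor of at most $3$. Each event involves two blocks, so its final conditional probability is less than one, and it does not occur. All choices are local in the sense of Section~\ref{s.2}. This proves (S). From now on $H=H_{\tilde g}$.

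\smallskip

\textit{Step 3: Construction of $U_0$.} Let $I$ be an $\ell$-block and $\psi$ a normalized eigenvector of $H_I$ with eigenvalue $E$. For $k-1,k\in I$ put $x_k=(\psi(k),\psi(k-1))$, and let $\alpha=\min|x_k|>0$. In positively oriented orthonormal frames with first vector $x_k/|x_k|$, the one-step transfer matrices are bounded and upper triangular, with diagonal entries $(|x_{k+1}|/|x_k|)^{\pm1}$. Since $|x_k|\le1$, their products have norm at most $C\ell\alpha^{-2}$. By Step~1, $\alpha\le e^{-c\ell}$.

Cut $\psi=\psi_-+\psi_+$ into its left and right parts at the bond where this minimum is attained. Then $\|(H_I-E)\psi_-\|=\alpha$, and (S) gives
$$
\|\psi_-\|\,\|\psi_+\|=\|\psi_--\langle\psi,\psi_-\rangle\psi\|\le\ell^{63}\alpha .
$$
Hence $|\psi|\le e^{-c\ell}$ at one of the two ends of $I$. Call $\psi$ a \emph{left} vector if this holds at the right end, and a \emph{right} vector otherwise.

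Index the eigenvectors of each block by its sites. Together they form an orthonormal basis of $\ell^2(\Z)$. Group the right vectors of each block with the left vectors of the next block. In this basis, an off-diagonal entry of $H$ is non-zero only between adjacent blocks, where it is the product of the two boundary values at the common cut. So the entries between different groups are at most $e^{-c\ell}$. Now diagonalize the compression of $H$ to each group, and let $(u_a)$ be the resulting basis. Each $u_a$ is supported in two adjacent blocks, one of which contains $a$. The off-diagonal part of $U_0^tHU_0$ has operator norm at most $C\ell e^{-c\ell}$ and band width $O(\ell)$. This proves \eqref{e.s1}.

\smallskip

\textit{Step 4: Proof of \eqref{e.s2}.} Take an interval $I$ of $2\ell^9$ sites containing the supports of $u_a$ and $u_b$. If \eqref{e.s2} failed, then $H_I-d_0(a)$ would have norm at most $2\ell^{-64}$ on their span. Then $H_I$ would have two eigenvalues within $4\ell^{-64}$ of each other, contrary to (S).

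\smallskip

\textit{Step 5: Proof of \eqref{e.s3}.} Write $u=u_a$, $E=d_0(a)$, $E'=d_0(b)$, and
$$
\delta=\max_k\big||u_a(k)|-|u_b(k)|\big|+e^{-c\ell},
$$
with $c$ from \eqref{e.s1}. There is a diagonal matrix $S$ of signs with $u_b=Su+O(\delta)$ pointwise. Thus $(H-E)u$ and $(SHS-E')u$ are pointwise $O(\delta)$. Split $H=H^++H^-$, where $H^-$ consists of the hopping terms across the bonds at which the sign changes. Since $SHS=H^+-H^-$, we obtain
\begin{equation}\label{e.signs}
\Big(H^+-\frac{E+E'}2\Big)u=O(\delta),\qquad \Big(H^--\frac{E-E'}2\Big)u=O(\delta).
\end{equation}
Let $|u|$ be maximal at $k_0$. The approximate eigenvalue equation shows that $|u(k)|+|u(k+1)|\ge c\ell^{-1/2}$ for $|k-k_0|\le20$.

Suppose first that the sign is constant on four consecutive sites in this range. Then $H^-u$ vanishes at the two inner sites, and \eqref{e.signs} and \eqref{e.s2} give $\delta\ge c\ell^{-1/2}\ell^{-64}$.

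Otherwise, choose a site with $|u|\ge c\ell^{-1/2}$ in each of $\{k_0-10,k_0-9\}$ and $\{k_0+9,k_0+10\}$. The maximal intervals $I,I'$ of constant sign through these sites have at most three sites each, so they are disjoint. Both $H_I$ and $H_{I'}$ are direct summands of $H^+$. By \eqref{e.signs}, each has an eigenvalue within $C\ell^{1/2}\delta$ of $(E+E')/2$. Now (S) gives the same lower bound for $\delta$.

Since $\|u_a^2-u_b^2\|_{\ell^1}\ge\max_k(|u_a(k)|-|u_b(k)|)^2$, \eqref{e.s3} follows.
\end{proof}

Fix a partition of $\Omega$ into non-empty $20\ell$-sparse clopen sets $B_1,\dots,B_r$ with $r\le40\ell+1$. We call them \emph{colors}. Define
$$
J:C(\Omega)\to C(\Omega),\qquad Jw=\diag(U_0^twU_0).
$$
Thus $(Jw)(a)=\langle u_a^2,w\rangle$ and $\|J\|\le1$.

\begin{coro}\label{c.inverse}
If $B$ is a union of at most two colors, then $w\mapsto(Jw)|_B$ has a linear right inverse $C(B)\to C(\Omega)$ of norm at most $\Lambda:=4\ell^{130}$.
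\end{coro}

\begin{proof}
By sparseness, each of the intervals $I_a=[a-5\ell,a+5\ell]$, $a\in B$, meets at most one other. If $I_a$ meets no other, put $w_a=\chi_{I_a}$. If it meets $I_b$, put $\varsigma=\operatorname{sgn}(u_a^2-u_b^2)$ and
$$
w_a=\chi_{I_a\cup I_b}\,\frac{\varsigma-\langle u_b^2,\varsigma\rangle}{\|u_a^2-u_b^2\|_{\ell^1}} .
$$
Then $\langle u_{a'}^2,w_a\rangle=\delta_{aa'}$ for $a,a'\in B$. The map $y\mapsto\sum_{a\in B}y(a)w_a$ is a right inverse, and \eqref{e.s3} gives the bound. Its values are continuous because the $w_a$ depend on $\omega$ in a locally constant way.
\end{proof}

\section{Normal Forms With a Prescribed Diagonal}\label{s.4}

In this section we decouple the colors and set up the iteration. Put $\theta=e^{-\sqrt\ell}$ and, for $n\ge0$,
$$
t_n=2^n\ell^3,\qquad \rho_n=e^{-t_n},\qquad R_n=t_n^3,\qquad \theta_n=(2-2^{-n})\theta .
$$
Let $\gamma_0=1/\ell-3t_0^{-2}$ and $\gamma_{n+1}=\gamma_n-3t_n^{-2}$. Then $\gamma_n\ge1/(2\ell)$, and
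\begin{equation}\label{e.scales}
\rho_{n+1}=\rho_n^2,\qquad e^{-(\gamma_n-\gamma_{n+1})R_n}=\rho_n^3 .
\end{equation}
The largeness conditions on $\ell$ in this section do not depend on $n$.

\begin{lemma}\label{l.steer}
Let $d$ map a ball $\cB$ to $C(\Omega)$, with $\Lip(d-J)\le2\theta$. Let $B$ be a union of at most two colors, and let $y\in C(B)$ satisfy $|y-d(g)|\le s$ on $B$. If the ball of radius $2\Lambda s$ about $g$ lies in $\cB$, then it contains some $g'$ with $d(g')=y$ on $B$.
\end{lemma}

\begin{proof}
Let $J^-$ be the right inverse from Corollary~\ref{c.inverse}. The map $v\mapsto v+y-d(g+J^-v)|_B$ has Lipschitz constant at most $2\theta\Lambda\le1/2$ and preserves $\{v\in C(B):\|v\|_\infty\le2s\}$. Take $g'=g+J^-v$ for its fixed point $v$.
\end{proof}

We will apply this lemma several times in succession, with sizes
\begin{equation}\label{e.sizes}
s_{k+1}=\frac{s_k}{100q\Lambda}
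\end{equation}
for some $q\ge2$. The total displacement of $g$ is then at most $4\Lambda s_1$. Since $\Lip d\le2$, the moves after the $k$-th one change $d$ by at most $s_k/(12q)$ in total.

A \emph{normal form of order $n$} consists of a ball $\cB_n$ with center $g_n$ and radius $\rho_n$, lying within distance $2\varepsilon$ of $f$, a collection of colors called \emph{live}, and orthogonal elements $U(g)\in\cA_{\gamma_n}$ for $g\in\cB_n$. With $F(g)=U(g)^tH_gU(g)$ and $d(g)=\diag F(g)$, we require:
\begin{itemize}
\item[(N1)] $\|U(g)-U_0\|_{\gamma_n}\le\theta_n$, $\Lip F\le\ell^3+\theta_n$ in $\cA_{\gamma_n}$, and $\Lip(d-J)\le\theta_n$.
\item[(N2)] $F(g)$ commutes with every $\chi_{B_i}$.
\item[(N3)] If $a,b$ have the same live color and $0<|a-b|\le R_n$, then $F(g)(a,b)=0$ for all $g\in\cB_n$, and $|d(g_n)(a)-d(g_n)(b)|\ge\rho_n^{4/5}$.
\end{itemize}
As $\|U_0\|_{1/\ell}\le C\ell$, (N1) implies $\|F(g)\|_{\gamma_n}\le\ell^3$.

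By (N2), $F(g)$ is the direct sum of its restrictions $F_i(g)$ to the colors. Let $\Sigma_i(g)$ be the closure of the union over $\omega$ of the spectra of $F_i(g)$. Then $\Sigma_g=\bigcup_i\Sigma_i(g)$, and each $\Sigma_i(g)$ is continuous in $g$ for the Hausdorff metric. All normal forms below arise from the first one by shrinking the ball and conjugating the summands separately. So $\Sigma_i(g)$ is the same for all of them.

\begin{prop}\label{p.zero}
There is a normal form of order $0$ in which all colors are live and the sets $\Sigma_1(g),\dots,\Sigma_r(g)$ have mutual distances at least $\rho_0$ for all $g\in\cB_0$.
\end{prop}

\begin{proof}
Consider $g\mapsto U_0^tH_gU_0\in\cA_{1/\ell}$ on the ball of radius $e^{-\ell}$ about $\tilde g$. It has Lipschitz constant at most $\ell^3$, and its diagonal differs from $J$ by a constant map. By \eqref{e.s1} and \eqref{e.s2}, Lemma~\ref{l.remove} applies with $\Omega'=\Omega$, $d_*=d_0$, the pattern $0<|a-b|\le R_0=\ell^9$, $\Delta=\ell^{-64}$, and $x=e^{-c\ell/2}$. We obtain $U'=U_0e^X$, $F'$ and $d'$ satisfying (N1) with $1/\ell$ and $\theta/2$ in place of $\gamma_n$ and $\theta_n$. Throughout the ball, $d'(g)$ satisfies \eqref{e.s2} with $\ell^{-64}/2$ on the right. As $F'$ vanishes on the pattern, we also have
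$$
\|F'(g)-d'(g)\|_{\gamma_0}\le\ell^3\rho_0^3 .
$$

Enumerate the pairs $i<j$, and take \eqref{e.sizes} with $s_1=e^{-2\ell}$ and $q=2$. For the $k$-th pair, use Lemma~\ref{l.steer} to move $d'$ into $s_k\Z$ on $B_i$ and into $s_k(\Z+\frac12)$ on $B_j$. A suitable target is found by approximating $d'$ within $s_k/2$ by a locally constant function and rounding. Let $g_0$ be the final point and $d_*=d'(g_0)$. The distance between the sets $d_*(B_i)$ and $d_*(B_j)$ is at least
$$
s_k/4\ge e^{-C\ell^2\log\ell}\ge\rho_0^{1/2}.
$$

On the ball $\cB_0$ of radius $\rho_0$ about $g_0$ we have $\|F'(g)-d_*\|_{\gamma_0}\le3\ell^3\rho_0$. Apply Lemma~\ref{l.remove} again, with $\Delta=\rho_0^{1/2}$ and $x=3\ell^3\rho_0^{1/2}$, to the pattern of all pairs that have different colors or satisfy $0<|a-b|\le R_0$. This gives (N1)--(N3). The new $F(g)$ is within $C\ell^3\rho_0$ of $d_*$, which gives the separation of the spectra.
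\end{proof}

\begin{prop}\label{p.step}
Suppose we are given a normal form of order $n$, a set $B$ that is a color or empty, and $\tau\in C(B)$ with
\begin{equation}\label{e.hold}
|d(g_n)-\tau|\le\rho_n^{9/8}\quad\text{on } B.
\end{equation}
Let $\cS_B$ be a pattern of pairs in $B$, empty unless $B$ is live, on which $|\tau(a)-\tau(b)|\ge\rho_n^{3/2}$. Then there is a normal form of order $n+1$ with $\cB_{n+1}\subset\cB_n$ such that:
\begin{itemize}
\item[(i)] \eqref{e.hold} holds at order $n+1$, and the new $F(g)$ vanishes on $\cS_B$.
\item[(ii)] Live colors other than $B$ stay live. If $B$ is live and $\cS_B$ contains all pairs in $B$ with $0<|a-b|\le R_{n+1}$, then $B$ stays live too.
\item[(iii)] The summands $F_i$ of colors that were not live are unchanged.
\end{itemize}
\end{prop}

\begin{proof}
Let $q=2R_{n+1}+1$. By Lemma~\ref{l.sparse}, there is a locally constant $\iota:\Omega\to\{1,\dots,q\}$ with $R_{n+1}$-sparse level sets. Take \eqref{e.sizes} with $s_1=\rho_n^{9/8}$. First use Lemma~\ref{l.steer} to achieve $d=\tau$ on $B$. Then go through the live colors $B_j\ne B$. At the $k$-th move, apply the lemma to $B\cup B_j$, keeping $d=\tau$ on $B$ and achieving $d(a)\in s_k(\Z+\iota(a)/q)$ on $B_j$.

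Let $g_{n+1}$ be the final point and $d_*=d(g_{n+1})$. The total displacement is at most $4\Lambda\rho_n^{9/8}\le\rho_n/2$, so all moves are permitted and $\cB_{n+1}\subset\cB_n$. We have $d_*=\tau$ on $B$. If $a,b$ have the same live color other than $B$ and $0<|a-b|\le R_{n+1}$, then
$$
|d_*(a)-d_*(b)|\ge\frac{s_k}{2q}\ge\rho_n^{9/8}(100q\Lambda)^{-r}\ge\rho_n^{3/2},
$$
because $r\log(100q\Lambda)\le C\ell\log t_n\le t_n/4$. Let $\cS$ consist of these pairs and of $\cS_B$, and let $\Omega'$ be the union of the live colors.

By (N1)--(N3) and \eqref{e.scales}, $K(g)=\chi_{\Omega'}(F(g)-d_*)$ satisfies
$$
\|K(g_{n+1})\|_{\gamma_{n+1}}\le\ell^3\rho_n^3,\qquad \|K(g)\|_{\gamma_{n+1}}\le3\ell^3\rho_n^2\quad\text{on }\cB_{n+1}.
$$
Apply Lemma~\ref{l.remove} in $\cA_{\gamma_{n+1}}$ with $\Delta=\rho_n^{3/2}$ and $x=3\ell^3\rho_n^{1/2}$, and replace $U$ by $Ue^X$. The three quantities in (N1) grow by at most $C\ell^3x\le\rho_n^{1/4}\le\theta_{n+1}-\theta_n$. As $X$ only connects sites of the same live color, (N2) and (iii) hold. The new $F$ vanishes on $\cS$, and the new $d(g_{n+1})$ differs from $d_*$ by at most $C_0x\ell^3\rho_n^3\le\rho_n^3$. Since $\rho_n^3\le\rho_{n+1}^{9/8}$ and $\rho_n^{3/2}-2\rho_n^3\ge\rho_{n+1}^{4/5}$, we obtain (i) and (ii).
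\end{proof}

Taking $B=\emptyset$, we can raise the order as far as we like without losing a live color.

\section{Concentrating One Color Near Finitely Many Energies}\label{s.5}

In this section we make the spectrum of one summand thin, or the Lyapunov exponent on it small. The integer $\ell$ is now fixed.

\begin{prop}\label{p.color}
Let $B=B_i$ be live in a normal form derived from that of Proposition~\ref{p.zero}, and let $\delta>0$. In each of the following two cases there is a normal form on a smaller ball, in which the other live colors are still live, such that the stated conclusion holds for all $g$ in that ball.

{\rm (a)} If $h$ satisfies \eqref{e.gauge}, then $\Sigma_i(g)$ is covered by finitely many open intervals $I_k$ with $\sum_kh(|I_k|)<\delta$.

{\rm (b)} If $T$ is strictly ergodic, then $L(g,E)<\delta$ for all $E\in\Sigma_i(g)$.
\end{prop}

Both parts use the same construction. We may assume $\delta<1/4$. There are two parameters: first a large order $p$, and then a much larger power of two, $m$. Raise the order of the given normal form to $p$, and put $s=\rho_p^{5/4}$. Choose a locally constant $y:B\to4s\Z$ with $|y-d(g_p)|\le4s$. We call its non-empty level sets \emph{windows}. They do not depend on $m$.

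\smallskip

\textit{Labels.} Cut every $m^3$-block into runs of length $m$ and fewer than $m$ runs of length $m-1$, and label the sites of each run $0,1,2,\dots$ from the left. In case (a), we do this for $(\Omega,T)$ and restrict the labels to $B$. In case (b), we do it separately for the first return map to each window, which by minimality is a homeomorphism without periodic points. Either way we obtain a locally constant function $j:B\to\{0,\dots,m-1\}$.

In $k\le m-2$ steps the label advances by $k$ or $k+1$ modulo $m$. Hence, if $a,b$ lie in the same window and $0<b-a\le m-2$, then
\begin{equation}\label{e.label}
j(b)-j(a)\equiv k' \pmod m\quad\text{for some } 1\le k'\le b-a+1 .
\end{equation}
In case (b), each label occupies a fraction at least $(1-1/m)/m$ of the visits to a window $W$, and equal labels are at least $m-1$ visits apart. By unique ergodicity, the following therefore holds for large $m$:
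\begin{itemize}
\item[(R)] Each level set of $j$ in $W$ has measure at least $(1-\delta)\mu(W)/m$, and its sites are at least $(1-\delta)m/\mu(W)$ apart.
\end{itemize}

\smallskip

\textit{The target.} For $j=\sum_v\epsilon_v2^v$ with $\epsilon_v\in\{0,1\}$, put $\xi(j)=\sum_v\epsilon_v3^{-v}\in[0,3/2)$. If $2^v$ is the largest power of two dividing $j-j'$, then $|\xi(j)-\xi(j')|\ge3^{-v}/2\ge4^{-v}/2$. Define
$$
\tau=y+s\,\xi\circ j\quad\text{on } B.
$$
Then $|\tau-d(g_p)|\le6s\le\rho_p^{9/8}$. The values of $\tau$ will be called \emph{levels}. There are at most $m$ levels for each window, and levels from different windows differ by at least $2s$. Thus any two levels differ by at least $s/(2m^2)$, and \eqref{e.label} gives
\begin{equation}\label{e.dioph}
|\tau(a)-\tau(b)|\ge\frac{s}{8|a-b|^2}\qquad\text{for } a,b\in B,\quad 0<|a-b|\le m-2 .
\end{equation}

\smallskip

\textit{The iteration.} Define $N$ by $R_N\le m-2<R_{N+1}$; we take $m$ so large that $N>p$. Apply Proposition~\ref{p.step} with this $B$ and $\tau$ for all $n\ge p$, with the following patterns.
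\begin{itemize}
\item For $n<N$, let $\cS_B$ consist of the pairs in $B$ with $0<|a-b|\le R_{n+1}$. Then $B$ stays live.
\item For $n=N$, let $\cS_B$ consist of all pairs in $B$ with $\tau(a)\ne\tau(b)$. After this step, remove $B$ from the live colors.
\item For $n>N$, let $\cS_B$ be empty.
\end{itemize}
These choices are admissible because $s/(8R_{n+1}^2)\ge\rho_n^{3/2}$ for $n\ge p$.

The balls $\cB_n$ shrink to a point $g_\infty$. The map $F_i$ does not change after order $N+1$, so \eqref{e.hold} shows that its diagonal at $g_\infty$ equals $\tau$. With $B_\lambda=\{\tau=\lambda\}$, we conclude that
\begin{equation}\label{e.cluster}
F_i(g_\infty)=\bigoplus_\lambda(\lambda+K_\lambda),\qquad \diag K_\lambda=0,\qquad \|K_\lambda\|\le\ell^3e^{-(m-1)/(2\ell)},
\end{equation}
where $K_\lambda$ acts on the sites of $B_\lambda$. The norm bound holds because these sites are at least $m-1$ apart.

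Both conclusions of Proposition~\ref{p.color} are open conditions on $g$, since $\Sigma_i(g)$ is continuous in $g$ and $L$ is jointly upper semicontinuous. It therefore suffices to prove them at $g_\infty$, and then to take the normal form of a sufficiently high order $n$.

\begin{proof}[Proof of Proposition~\ref{p.color}(a)]
By \eqref{e.cluster}, $\Sigma_i(g_\infty)$ is covered by $O(m)$ open intervals of length $4\ell^3e^{-(m-1)/(2\ell)}$. By \eqref{e.gauge}, the value of $h$ at this length is $o(1/m)$ as $m\to\infty$.
\end{proof}

For part (b), the rate $1/(2\ell)$ in \eqref{e.cluster} must be replaced by the true tunneling rate. We write $\nu_g$ for the density of states measure, so that $\nu_g(S)=\int\chi_S(H_{g,\omega})(0,0)\,d\mu(\omega)$. We use the Thouless formula $L(g,E)=\int\log|E-E'|\,d\nu_g(E')$; see \cite{CS83}.

\begin{proof}[Proof of Proposition~\ref{p.color}(b)]
Write $g=g_\infty$ and $H=H_g$, and let $U=U(g)$ be taken at order $N+1$. We show that $L(g,E)\le(8+2\log3M)\delta$ on $\Sigma_i(g)$, which suffices as $\delta$ is arbitrary.

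Put $\eta=\rho_p^{9/10}$ and $\zeta=\rho_N^2$. As $m\to\infty$, we have $\zeta\to0$, while $\log(1/\zeta)\le2m^{1/3}$. So we may assume $\|K_\lambda\|\le\zeta\le s^2$ for all levels, and also $10\eta\le\rho_0$. The levels are at least $\rho_N^{3/2}\ge10\zeta$ apart. Fix a level $\lambda$.

\smallskip

\textit{Step 1: A regularized exponent.} Put
$$
\varphi_x(E)=\log\max\{|E-x|,\eta\},\qquad \Phi(x)=\int\varphi_x\,d\nu_{g_p}.
$$
The function $\varphi_x(E)$ is $\eta^{-1}$-Lipschitz in both variables, and $\Phi(x)\le\log3M$ for $|x|\le M$. By unique ergodicity, applied to moments, the normalized eigenvalue counting measures of $H_{g_p,I}$ converge weakly to $\nu_{g_p}$ as $|I|\to\infty$, uniformly in $\omega$. Passing from $g_p$ to $g$ moves the eigenvalues by at most $\rho_p$, and $\rho_p/\eta\le\delta/2$ for large $p$. Since $g_p$ does not depend on $m$, we obtain for large $m$, all $|I|\ge m/2$ and all $|x|\le M$,
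\begin{equation}\label{e.weak}
\Big|\frac{\tr\varphi_x(H_I)}{|I|}-\Phi(x)\Big|\le\delta,\qquad \Big|\int\varphi_x\,d\nu_g-\Phi(x)\Big|\le\delta .
\end{equation}

\smallskip

\textit{Step 2: Eigenvalues near $\lambda$.} Let $|x-\lambda|\le2\zeta$ and $\zeta\le t\le\eta$. Let $n_I(t)$ be the number of eigenvalues of $H_I$ in $[x-t,x+t]$, and put $S=\{a\in B:|\tau(a)-x|\le3t\}$. Distinct sites in $S$ are at least
$$
D(t)=\max\Big\{R_p,\ \min\big\{m-1,\sqrt{s/(48t)}\big\}\Big\}
$$
apart. The first bound follows from (N3) at order $p$, because $6\eta+12s<\rho_p^{4/5}$. The second follows from \eqref{e.dioph}.

The interval $[x-2t,x+2t]$ misses the spectra of the other colors. By \eqref{e.cluster}, the corresponding spectral projection $P$ of $H$ satisfies $P\le U\chi_SU^t$. In the span of the eigenvectors counted by $n_I(t)$, consider the vectors $\psi$ that vanish at both ends of $I$. They satisfy $\|(H-x)\psi\|\le t\|\psi\|$, and hence $\langle\psi,P\psi\rangle\ge\frac34\|\psi\|^2$. Therefore
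$$
\tfrac34(n_I(t)-2)\le\tr(\chi_IP\chi_I)\le\#(S\cap I)+\sum_{k\in I,\,a\notin I}U(k,a)^2 .
$$
By (N1), the last sum is bounded in terms of $\ell$. Thus $n_I(t)\le2|I|/D(t)+C_\ell$. Splitting the following integral at $s^2$, we find
$$
\int_\zeta^\eta\frac{dt}{tD(t)}\le\frac{3t_p}{R_p}+14\sqrt s+\frac{\log(1/\zeta)}{m-1}\le\delta
$$
if $p$ and then $m$ are large. Let $E_k$ be the eigenvalues of $H_I$. Using \eqref{e.weak}, we obtain for large $m$ and $|I|\ge m/2$,
\begin{equation}\label{e.logdet}
\sum_k\log\max\{|E_k-x|,\zeta\}=\tr\varphi_x(H_I)-\int_\zeta^\eta n_I(t)\frac{dt}t\ge|I|\,(\Phi(\lambda)-4\delta).
\end{equation}

Put $\kappa=\Phi(\lambda)-5\delta$. If $\kappa<\delta$, then the Thouless formula and \eqref{e.weak} give $L(g,E)\le\Phi(\lambda)+2\delta<8\delta$ for $|E-\lambda|\le\zeta$, and we are done with this level. So assume $\kappa\ge\delta$.

\smallskip

\textit{Step 3: Decay of the Green function.} The circle $|z-\lambda|=2\zeta$ has distance at least $\zeta$ from $\Sigma_g$. Let $z$ be a non-real point on it, $G=(H-z)^{-1}$, and $I=[a,b]$ with $b-a\ge m/2$. By the Schur complement formula, $Y=(G|_{I\times I})^{-1}$ differs from $H_I-z$ only in the first and last diagonal entries. Cramer's rule gives $|G(a,b)|=|\det Y|^{-1}$.

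All singular values of $Y$ are at least $\zeta$. Moreover, with singular values in increasing order, the $(k+2)$-nd of $Y$ is at least the $k$-th of $H_I-z$. Hence \eqref{e.logdet} with $x=\operatorname{Re}z$ gives, for large $m$,
$$
\log|\det Y|\ge|I|\,(\Phi(\lambda)-4\delta)-2\log(3M/\zeta)\ge\kappa|I| .
$$
The spectral projection of $H$ inside the circle is $P_\lambda=U\chi_{B_\lambda}U^t$. Integrating $(z-\lambda)G$ over the circle, we conclude that
\begin{equation}\label{e.decay}
\big|[(H-\lambda)P_\lambda](a,b)\big|\le e^{-\kappa|a-b|}\qquad\text{for } |a-b|\ge m/2 .
\end{equation}

\smallskip

\textit{Step 4: The width of the cluster.} On the sites of $B_\lambda$, consider
$$
\Gamma=\chi_{B_\lambda}U_0^tU\chi_{B_\lambda},\qquad Z=\chi_{B_\lambda}U_0^t(H-\lambda)P_\lambda U_0\chi_{B_\lambda}=\Gamma K_\lambda\Gamma^t .
$$
By (N1), $\|\Gamma-1\|\le2\theta$, so $\|Z-K_\lambda\|\le5\theta\|K_\lambda\|$. Since $\diag K_\lambda=0$, also $\|\diag Z\|\le5\theta\|K_\lambda\|$. It follows that $\|K_\lambda\|\le2\|Z-\diag Z\|$.

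Let $W$ be the window containing $B_\lambda$. For distinct $a,b\in B_\lambda$, the supports of $u_a$ and $u_b$ are at least $|a-b|-10\ell\ge m/2$ apart. So \eqref{e.decay} gives $|Z(a,b)|\le11\ell e^{-\kappa(|a-b|-10\ell)}$. By (R) and Schur's test,
\begin{equation}\label{e.width}
\|K_\lambda\|\le C'\exp\big(-\kappa(1-\delta)m/\mu(W)\big),
\end{equation}
where $C'$ depends only on $\ell$, $\delta$ and $M$.

\smallskip

\textit{Step 5: Conclusion.} The columns of $U$ are unit vectors and $\mu$ is invariant, so
$$
\nu_g\big([\lambda-\|K_\lambda\|,\lambda+\|K_\lambda\|]\big)=\int\sum_{a\in B_\lambda}U(0,a)^2\,d\mu=\mu(B_\lambda).
$$
Let $E$ lie in this interval, whose length is at most $\eta$. The Thouless formula, \eqref{e.weak}, (R) and \eqref{e.width} give, for large $m$,
\begin{align*}
L(g,E)&\le\int\varphi_E\,d\nu_g+\mu(B_\lambda)\log\frac{2\|K_\lambda\|}\eta\\
&\le\Phi(\lambda)+2\delta+\frac{(1-\delta)\mu(W)}m\log\frac{2C'}\eta-(1-\delta)^2\kappa\\
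&\le8\delta+2\delta\kappa .
\end{align*}
Since $\kappa\le\log3M$, this is the desired bound. The conditions imposed on $m$ did not depend on $\lambda$, so the proof is complete.
\end{proof}

\section{Generic Zero-Dimensional Spectrum and Generic Uniformity}\label{s.6}

In this section we prove the statements made in the introduction.

\begin{proof}[Proof of Theorem~\ref{t.main}]
(a) Let $\mathcal O_\delta$ be the set of $g$ such that $\Sigma_g$ has a finite cover by open intervals with $\sum h(|I_k|)<\delta$. It is open, because $\Sigma_g$ depends continuously on $g$. Moreover, $\bigcap_{n}\mathcal O_{1/n}=\{g:\cH^h(\Sigma_g)=0\}$.

To see that $\mathcal O_\delta$ is dense, fix $f$ and $\varepsilon$ and start from Proposition~\ref{p.zero}. Apply Proposition~\ref{p.color}(a), with $\delta/r$, to $B_1,\dots,B_r$ in turn. Each color is still live when its turn comes. The balls are nested, so all $r$ conclusions hold on the last ball. As $\Sigma_g=\bigcup_i\Sigma_i(g)$, this ball lies in $\mathcal O_\delta$, and it lies within $2\varepsilon$ of $f$. Baire's theorem now gives the claim. For the last two assertions, use the gauges $h(t)=t^{1/n}$, $n\in\N$.

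\smallskip

(b) The set of $g$ with $L(g,\cdot)<\delta$ on $\Sigma_g$ is open by upper semicontinuity of $L$. It is dense by the same argument, now using Proposition~\ref{p.color}(b). The intersection of these sets over $\delta=1/n$ is $\{g:\Sigma_g=\cZ_g\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.sharp}]
(a) The spectrum of a periodic operator is a union of non-degenerate intervals.

\smallskip

(b) The density of states measure of any ergodic measure is supported in $\Sigma_f$. By \cite{CS83}, it gives mass $O(1/\log(1/t))$ to intervals of length $t\le1/2$. The mass distribution principle gives the claim.

\smallskip

(c) Let $\mu,\mu'$ be ergodic, with density of states measures $\nu,\nu'$ and exponents $L,L'$ for the function $f$. Suppose that $L=0$ on $\Sigma_f$. Both $\nu$ and $\nu'$ are supported in $\Sigma_f$. By the Thouless formula, they have finite logarithmic energy, and
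$$
\iint\log|E-E'|\,d(\nu-\nu')(E)\,d(\nu-\nu')(E')=\int L'\,d\nu'\ge0 .
$$
For compactly supported probability measures of finite energy, the left side is negative unless $\nu=\nu'$ \cite[Lemma~I.1.8]{ST97}. Thus $\nu=\nu'$, and comparing first moments gives $\int f\,d\mu=\int f\,d\mu'$. So $f$ has the same integral for all ergodic measures. As there are at least two of them, this confines $f$ to a proper closed subspace.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.subshift}]
Combine Theorem~\ref{t.main} with Proposition~\ref{p.sharp}(a) and (c). The only case left is that of a single periodic orbit, where $\Sigma_f=\cZ_f$ for all $f$ by Floquet theory.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.bounded}]
Let $\Omega$ be the Stone--\v Cech compactification of $\Z$, and let $T$ extend $n\mapsto n+1$. Then $\Omega$ is totally disconnected and $C(\Omega)=\ell^\infty(\Z,\R)$. There are no periodic points, since the system factors onto the rotation of $\Z/q\Z$ for every $q$. If $f$ extends $V$, then $H_{f,0}=H_V$, and every $H_{f,\omega}$ is a strong limit of translates of $H_V$. Hence $\Sigma_f=\sigma(H_V)$, and Theorem~\ref{t.main}(a) applies.
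\end{proof}

\begin{appendix}

\section{Stable Growth of Transfer Matrices}

The following lemma was used in Section~\ref{s.3}. A related statement, for finitely many energies and without the stability assertion, appears in \cite[Section~2]{AD26}. We give a direct proof.

\begin{lemma}\label{l.growth}
For $M,\varepsilon>0$ there are $\beta,c>0$ with the following property. For every $n$ and $v\in[-M,M]^n$, there is $v'\in\R^n$ with $\|v'-v\|_\infty\le\varepsilon$ such that
$$
\|A^{v''_n}\cdots A^{v''_1}\|\ge ce^{cn}\quad\text{whenever }\|v''-v'\|_\infty\le\beta .
$$
\end{lemma}

\begin{proof}
We first claim that for every $v\in[-M,M]^\N$ and every unit vector $x$, there are $j\in\N$ and $w\in[-\varepsilon,\varepsilon]^j$ with $|A^{v_j+w_j}\cdots A^{v_1+w_1}x|>4$.

Suppose not, and put $P_j=A^{v_j}\cdots A^{v_1}$. One of $x$ and $P_1x$ has non-zero first coordinate. Compare $w=0$ with a perturbation at the corresponding single site. This gives two bounded sequences of vectors that are eventually independent solutions of the unperturbed recursion. So the matrices $P_j^{\pm1}$ are bounded.

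For general $w$, write the $j$-th perturbed vector as $P_jy_j=(p_j,p_{j-1})$. Then $y_j=y_{j-1}+w_jz_j$ with $z_j=p_{j-1}P_j^{-1}e_1$. Choose $w_j=\pm\varepsilon$ successively so that $w_j\langle y_{j-1},z_j\rangle\ge0$. Then
$$
|y_j|^2\ge|y_{j-1}|^2+c'p_{j-1}^2,\qquad p_j^2+p_{j-1}^2\ge c'|y_j|^2\ge c'
$$
for some $c'>0$. Hence $|P_jy_j|\to\infty$, a contradiction. This proves the claim. By compactness, $j$ can be bounded by some $k=k(M,\varepsilon)$.

Apply the claim repeatedly to the given finite sequence. We obtain $v'$ whose matrix product splits into pieces $Q_1,Q_2,\dots$ of at most $k$ factors each and a remainder of fewer than $k$ factors. We also obtain unit vectors $x_i$ with $Q_ix_{i-1}=\lambda_ix_i$ and $\lambda_i>4$. In the positively oriented orthonormal frames with first vectors $x_i$, the matrix $Q_i$ is upper triangular with diagonal entries $\lambda_i^{\pm1}$, and its entries are bounded by some $C=C(M,\varepsilon)\ge1$.

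Every matrix within $1/(4C)$ of $Q_i$ preserves the cone $|y^{(2)}|\le|y^{(1)}|/C$ in these coordinates, and at least doubles the modulus of the first coordinate on it. For small $\beta$, this applies to the corresponding pieces of $v''$. There are at least $n/k-1$ pieces, and the remainder costs only a bounded factor.
\end{proof}

\end{appendix}

\end{document}
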